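\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\fX{\mathfrak{X}}
\newcommand\hu{\mathfrak{h}^1}
\newcommand\HR{H^1_{\cR^d}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\la{\lambda}
\newcommand\vp{\varphi}
\newcommand\vep{\varepsilon}
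\newcommand\wt{\widetilde}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}

\title[Sharp endpoint results for Riesz transforms]
{Sharp endpoint results for higher order Riesz transforms on manifolds with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complete manifold with Ricci curvature bounded from below and spectral gap, we find the exact range of Hardy--Lorentz endpoint estimates for the Riesz transform of any order $d$, provided that it is bounded on $L^2$. We also identify the integrable functions whose transform is integrable: they form the Hardy type space $\fX^{d/2}$ if and only if $d$ is odd. The $L^2$ hypothesis is automatic for $d\le2$ and on locally symmetric spaces, and it cannot be dropped for any $d\ge3$.
\end{abstract}

\maketitle

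\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$, with covariant derivative $\nabla$ and nonnegative Laplace--Beltrami operator $\cL$. We assume throughout that $\Ric\ge-\kappa$ for some $\kappa\ge0$, and that the bottom $b$ of the $L^2$ spectrum of $\cL$ is positive. Nothing is assumed about the injectivity radius. We study the behaviour at $p=1$ of the \emph{Riesz transform} and the \emph{shifted Riesz transform} of order $d\ge 1$,
\[
\cR^d=\nabla^d\cL^{-d/2},\qquad \cR^d_c=\nabla^d(\cL+c)^{-d/2}\quad(c>0).
\]
Set $\cU=\cL(1+\cL)^{-1}$. The relevant Hardy type spaces are
\[
X^\ga(M)=\cU^\ga H^1(M)\ \subsetneq\ \fX^\ga(M)=\cU^\ga\hu(M),\qquad\ga\ge0,
\]
where $H^1(M)$ is the atomic space of \cite{CMM} and $\hu(M)$ is the Goldberg type space of \cite{T,MVo}. They were introduced in \cite{MMV1} (for integer $\ga$) and \cite{MaMV}, respectively. The largest subspace of $L^1(M)$ that $\cR^d$ maps to $L^1$ is the \emph{Riesz--Hardy space}
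\[
\HR(M)=\{f\in L^1(M):|\cR^df|\in L^1(M)\},
\]
with norm $\norm f1+\norm{\cR^df}1$.

Our starting point is the theorem of Mauceri, Meda and Vallarino \cite{MMV3} that, on a symmetric space of the noncompact type, $\cR^d_c$ maps $H^1$ to $L^1$ and $\cR^d$ maps $X^{\lfloor(d+1)/2\rfloor}$ to $L^1$. They also showed that $\cR^1$ does not map $H^1$ to $L^1$. Their proofs use sharp kernel estimates that are special to symmetric spaces. For even $d$ they had obtained the bound $X^{d/2}\to L^1$ assuming positive injectivity radius and bounds on $d-2$ derivatives of the curvature \cite{MMV2}. The sharpest result we know of concerns $d=1$. Martini, Meda, Vallarino and Veronelli \cite{MaMVV}, building on \cite{MaMV,MVe}, proved that $H^1_{\cR^1}(M)=\fX^{1/2}(M)$ if the injectivity radius is positive.

As for weak type estimates, Anker \cite{A} proved that $\cR^1$ and $\cR^2$ are of weak type~$1$ on symmetric spaces, and noted that this fails for $d\ge3$ in rank one. Failure in every rank is suggested in \cite{MMV3}. It is now known that $\cR^1$ is of weak type $1$ on every complete manifold \cite{CJLL}. See \cite{BHV,CCT,MMPV} for further weak type and $L^p$ results for transforms of second and even order.

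For $d\ge 3$ we need the basic hypothesis of Calder\'on--Zygmund theory, namely that $\cR^d$ be bounded on $L^2$:
\begin{equation}\tag{$\mathrm{A}_d$}\label{Ad}
\norm{\nabla^du}2\le C\norm{\cL^{d/2}u}2\qquad\forall u\in C_c^\infty(M).
\end{equation}
This always holds for $d\le2$. It holds for $d\ge3$ if the curvature tensor and its first $d-3$ covariant derivatives are bounded (Lemma~\ref{l:L2}), hence on homogeneous and on locally symmetric spaces, cusps being allowed. Call a pair $(\si,q)$ in $\BR\times[1,\infty]$ \emph{admissible} if
\[
\si<1-1/q,\qquad\text{or}\qquad(\si,q)=(0,1),\qquad\text{or}\qquad(\si,q)=(1,\infty).
\]
Under \eqref{Ad}, our results are as follows.
\begin{enumerate}
\item[(i)] For $\ga\ge0$ and $1\le q\le\infty$, these three statements are equivalent:
\begin{enumerate}
\item[(a)] $\cR^d$ is bounded from $\fX^\ga(M)$ to the Lorentz space $L^{1,q}$;
\item[(b)] $\cR^d$ is bounded from $X^\ga(M)$ to $L^{1,q}$;
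\item[(c)] the pair $(d/2-\ga,q)$ is admissible.
\end{enumerate}
\item[(ii)] If $d$ is odd, then $\HR(M)=\fX^{d/2}(M)$.
\item[(iii)] If $d$ is even, then $\HR(M)=\cL^{d/2}W^{d,1}(M)\supsetneq\fX^{d/2}(M)$.
\end{enumerate}
Statement (i) is the union of Theorems~\ref{t:pos} and~\ref{t:neg}, and (ii) and (iii) are in Theorem~\ref{t:char}. Thus the target $L^1$ requires exactly $\ga\ge d/2$, and the target $L^{1,\infty}$ exactly $\ga\ge d/2-1$. In particular, for $d\ge3$ the operator $\cR^d$ is not of weak type $1$ on any symmetric space of the noncompact type. It is not even bounded from $H^1$ to $L^{1,\infty}$. For $d=1$, statement (ii) removes the injectivity radius assumption from \cite{MaMVV}.

We do not claim that \eqref{Ad} is necessary, but it cannot be omitted. Theorem~\ref{t:ex} gives a manifold with parallel Ricci tensor and spectral gap on which no $\cR^d$ with $d\ge3$ is bounded from any $\fX^\ga$ to $L^1$.

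No sharp kernel estimates are used. The positive results come from $L^2$ bounds for small times and a truncation argument for $\cL^{-1}$. The negative results come from Cheeger's inequality and the linear growth of entropy. The characterisation (ii) rests on a short new proof of the main theorem of \cite{MVe}, which needs only a lower Ricci bound.

Section~\ref{s:prel} collects the tools. Sections~\ref{s:pos} and~\ref{s:neg} contain the boundedness and unboundedness results, Section~\ref{s:char} the description of $\HR(M)$, and Section~\ref{s:ex} the example. The letter $C$ stands for a positive constant that can change at each occurrence. It may depend on $M$ and on fixed parameters such as $d,c,\ga,\si,q$, but not on the functions, points or balls involved.

\section{Preliminaries}\label{s:prel}

\subsection{Preliminaries on the manifold}
We write $\rho$ for the distance, $\mu$ for the Riemannian measure, $|E|$ for $\mu(E)$, $r_B$ for the radius of a ball $B$, and $kB$ for the concentric ball of radius $kr_B$. Norms of tensor fields are those of their pointwise lengths, and $W^{d,1}(M)$ consists of the $u$ with $\nabla^ju\in L^1$ for $0\le j\le d$. We set $D_F(s)=s\,|\{|F|>s\}|$, and take as Lorentz quasinorm $\norm F{1,q}$ the norm of $D_F$ in $L^q((0,\infty),\mathrm ds/s)$.

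The Bishop--Gromov theorem gives $\beta\ge1$ such that
\begin{equation}\label{vol}
|B_{kr}(x)|\le C\e^{\beta k}|B_r(x)|,\qquad|B_1(x)|\le C\qquad(0<r\le1,\ k>0).
\end{equation}
We fix a maximal $1/2$-separated set $\{z_i\}$ and a Borel partition $\{Q_i\}$ of $M$ with $B_{1/4}(z_i)\subset Q_i\subset B_{1/2}(z_i)$.

The heat semigroup $\cH_t=\e^{-t\cL}$ satisfies $\cH_t1=1$. By \cite{LY}, its kernel satisfies
\begin{gather}
h_t(x,y)\le\frac{C\,\e^{-\rho(x,y)^2/(Ct)}}{|B_{\sqrt t}(y)|}\quad(0<t\le1),\qquad h_1(y,y)\ge\frac1{C|B_1(y)|},\label{gauss}\\
h_s(z,y)\le(t/s)^n\exp\Big(\frac{\rho(x,z)^2}{2(t-s)}+C(t-s)\Big)\,h_t(x,y)\qquad(0<s<t).\label{harnack}
\end{gather}
From \eqref{vol}, \eqref{gauss}, the semigroup law and the triangle inequality,
\begin{equation}\label{moment}
\int_Mh_t(x,y)\,\rho(x,y)\wrt\mu(y)\le C(1+t)\qquad(t>0).
\end{equation}
We also use the gradient bounds \cite[Chapters 3 and 4]{BGL}
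\begin{equation}\label{grad}
|\nabla\cH_tv|\le\e^{\kappa t}\cH_t|\nabla v|,\qquad\norm{\nabla\cH_tv}\infty\le C\max(1,t^{-1/2})\norm v\infty.
\end{equation}
Since $b>0$, Buser's inequality \cite{Bu} shows that the Cheeger constant of $M$ is positive, that is,
\begin{equation}\label{cheeger}
\norm v1\le C\norm{\nabla v}1\qquad\forall v\in W^{1,1}(M).
\end{equation}
We apply this to tensors through Kato's inequality $|\nabla|T||\le|\nabla T|$. Integrations by parts are justified by completeness: if a vector field and its divergence are integrable, then the divergence has integral $0$.

\begin{lemma}\label{l:L2}
Condition \eqref{Ad} holds if $d\le2$, or if $\nabla^j\Rm$ is bounded for $0\le j\le d-3$, where $\Rm$ is the curvature tensor. Whenever \eqref{Ad} holds,
\begin{equation}\label{interp}
\norm{\nabla^ju}2\le C\norm u2^{1-j/d}\norm{\cL^{d/2}u}2^{j/d}\qquad(0\le j\le d)
\end{equation}
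for all $u$ in the domain of $\cL^{d/2}$.
\end{lemma}

\begin{proof}
The case $d=1$ is Green's formula, and the case $d=2$ follows from Bochner's formula and $b>0$. Let $d\ge3$. For a smooth compactly supported tensor $T$, two integrations by parts and two commutations of derivatives give
\[
\norm{\nabla^2T}2^2\le\norm{\nabla^*\nabla T}2^2+C\norm{\Rm}\infty\big(\norm{\nabla T}2^2+\norm T2\norm{\nabla^2T}2\big).
\]
Take $T=\nabla^{d-2}u$. By the Ricci identities, $\nabla^*\nabla T-\nabla^{d-2}\cL u$ is a sum of contractions of $\nabla^j\Rm\otimes\nabla^{d-2-j}u$ with $0\le j\le d-3$. Hence
$\norm{\nabla^du}2\le C\norm{\nabla^{d-2}\cL u}2+C\sum_{j<d}\norm{\nabla^ju}2$,
and \eqref{Ad} follows by induction.

For $u\in C_c^\infty(M)$, integration by parts gives $\norm{\nabla^ju}2^2\le C\norm{\nabla^{j-1}u}2\norm{\nabla^{j+1}u}2$, whence \eqref{interp}. Finally, $C_c^\infty(M)$ is a core for $\cL^d$ \cite{Ch}, and so for $\cL^{d/2}$.
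\end{proof}

\subsection{Hardy spaces on $M$}

\begin{definition}
Let $a$ be supported in a ball $B$ with $r_B\le1$, and let $\norm a2\le|B|^{-1/2}$. We call $a$ a \emph{standard atom} if $\int a\wrt\mu=0$, and a \emph{global atom} if $r_B=1$. The Banach space $\hu(M)$ consists of the sums $\sum c_ja_j$ of atoms of either kind with $\sum|c_j|<\infty$, normed by the infimum of $\sum|c_j|$. The space $H^1(M)$ is defined in the same way with standard atoms only.
\end{definition}

We shall see below that $\cU^\ga$ is bounded and injective on $L^1(M)$ and on $\hu(M)$. The spaces $\fX^\ga(M)$ and $X^\ga(M)$ carry the norms
$\norm{\cU^\ga g}{\fX^\ga}=\norm g{\hu}$ and $\norm{\cU^\ga g}{X^\ga}=\norm g{H^1}$. The spaces $\fX^\ga(M)$ decrease as $\ga$ increases. On a symmetric space and for integer $\ga$, the space $X^\ga$ is the atomic space used in \cite{MMV3}; see \cite{MMV2}.

The space $\hu(M)$ is separable and embeds continuously in $L^1(M)$. By Pettis's theorem, an $\hu$-valued map that is measurable into $L^1$ is measurable into $\hu$. We may therefore use Minkowski's integral inequality in $\hu(M)$.

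We say that a function or tensor field $m$ is \emph{adapted} to a ball $B$ with $r_B\le1$ if
\[
\norm m{L^2((kB)^c)}\le C\e^{-k^2/C}|B|^{-1/2}\qquad\forall k\ge0.
\]

\begin{lemma}\label{l:mol}
If $m$ is adapted to $B$, then $\norm m1\le C$. If $m$ is also scalar, then
\[
\norm m{\hu}\le C+C\,\Big|\int m\wrt\mu\Big|\log(1/r_B),
\]
and $\norm m{H^1}\le C$ when $\int m\wrt\mu=0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{vol} and Schwarz's inequality on the annuli $A_k=(k+1)B\setminus kB$, $k=0,1,\dots$. Write $e_B=\One_B/|B|$ and $e_z=e_{B_{1/2}(z)}$.

If $f$ is supported in $B_R(y)$ and has integral $0$, then (cf.\ \cite[Lemma 5.7]{MMV1})
\begin{equation}\label{econ}
\norm f{H^1}\le C\e^{CR}|B_R(y)|^{1/2}\norm f2.
\end{equation}
This is clear for $R\le1$. For $R>1$, put $c_i=\int_{Q_i}f\wrt\mu$ and write
\[
f=\sum_i(f\One_{Q_i}-c_ie_{z_i})+\sum_ic_i(e_{z_i}-e_y).
\]
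Moving along a geodesic in steps of length at most $1/2$, we get $\norm{e_{z_i}-e_y}{H^1}\le CR$ if $Q_i$ meets $B_R(y)$. So $\norm f{H^1}\le CR\sum_i|Q_i|^{1/2}\norm f{L^2(Q_i)}$, which gives \eqref{econ}.

Apply \eqref{econ} to $m\One_{A_k}-(\int_{A_k}m\wrt\mu)e_B$ and sum over $k$, using \eqref{vol}. The result is $\norm{m-(\int m\wrt\mu)e_B}{H^1}\le C$. Finally, $\norm{e_B}{\hu}\le C+C\log(1/r_B)$, as we see by doubling the radius repeatedly and telescoping.
\end{proof}

\subsection{Estimates of operators}

\begin{lemma}\label{l:heat}
Assume \eqref{Ad}, and let $0\le j\le d$ and $t>0$. Then:
\begin{enumerate}
\item[(i)] $\norm{\nabla^j\cH_tv}{L^2(E')}\le Ct^{-j/2}\e^{-\rho(E,E')^2/(Ct)}\norm v2$ if $v$ is supported in $E$;
\item[(ii)] $t^{j/2}\nabla^jh_t(\cdot,y)$ is adapted to $B_{\sqrt t}(y)$ if $t\le1$;
\item[(iii)] $\norm{\nabla^j\cH_tv}1\le C\max(1,t^{-j/2})\norm v1$;
\item[(iv)] $\norm{\cH_tv}{\hu}\le C\log(2+1/t)\norm v1$ and $\norm{\cH_tv}{\hu}\le C\norm v{\hu}$.
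\end{enumerate}
\end{lemma}

Since we may take $d=1$, part (iv) and the cases $j\le1$ need no extra hypothesis. For the last estimate, compare \cite[Theorem 3.1]{MaMV}.

\begin{proof}
(i) Put $r=\rho(E,E')$. If $r\le\sqrt t$, use \eqref{interp} and the spectral theorem. Otherwise we use finite propagation speed, as in \cite{CGT}. Let $\omega$ be smooth and even, equal to $0$ on $[-1/4,1/4]$ and to $1$ off $[-1/2,1/2]$. Set
\[
\Phi(\la)=\int_\BR\omega(s/r)\,(4\pi t)^{-1/2}\e^{-s^2/(4t)}\cos(s\la)\wrt s.
\]
Then $\cH_tv=\Phi(\sqrt\cL)v$ near $E'$. Integration by parts gives $|\la^l\Phi(\la)|\le Ct^{-l/2}\e^{-r^2/(Ct)}$ for $l=0$ and $l=d$. Now apply \eqref{interp}.

(ii) Let $B=B_{\sqrt t}(y)$ and $v=h_{t/2}(\cdot,y)$. By \eqref{gauss} and $\norm v1=1$, the function $v$ is adapted to $B$. To estimate $\nabla^j\cH_{t/2}v$ off $kB$, apply (i) to the restrictions of $v$ to $(k/2)B$ and to its complement.

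(iii), (iv) For $t\le1$, part (iii) and the first estimate in (iv) follow from (ii), Lemma~\ref{l:mol} and Minkowski's inequality. For $t>1$, write $\cH_t=\cH_1\cH_{t-1}$. It remains to bound $\norm{\cH_ta}{\hu}$ for $t\le1$ and an atom $a$ with ball $B$. If $t\le r_B^2$, then $\cH_ta$ is adapted to $B$ by (i). Otherwise it is adapted to the concentric ball of radius $\sqrt t$ by \eqref{gauss}. Its integral vanishes unless $r_B=1$, so Lemma~\ref{l:mol} applies.
\end{proof}

Consequently, if $\nu$ is a finite measure on $[0,\infty)$, then $\int\cH_t\wrt\nu(t)$ is bounded on $L^1$, $L^2$ and $\hu$, with norm at most $C\Vert\nu\Vert$. These operators form a commutative algebra. For $c,s>0$, the operator $c^s(c+\cL)^{-s}$ corresponds to the probability measure $c^s\Gamma(s)^{-1}t^{s-1}\e^{-ct}\wrt t$, of mean $s/c$, and it maps $L^1$ to $\hu$. Set
\[
\cJ=(1+\cL)^{-1},\qquad\cU_c=1-c(c+\cL)^{-1}.
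\]
By the binomial series, the algebra contains $\cU_c^\ga$ for $\ga\ge0$, with $\Vert\nu\Vert$ bounded independently of $c$. It also contains all real powers of $(c+\cL)(c'+\cL)^{-1}$ for $c,c'>0$. Expanding $1=(\cU+\cJ)^{2N}$ with $N\ge s+1$, we find $\cA_1,\cA_2$ in the algebra such that
\begin{equation}\label{bezout}
1=\cA_1\cU^s+\cA_2\cJ^{s+1}.
\end{equation}

For $f$ in $L^1(M)$, we define $\cL^{-s}f$ as the distributional limit of $(\cL+c)^{-s}f$ as $c\downarrow0$, when this exists. The limit exists if $f\in L^1\cap L^2$. It exists for all $f\in L^1$ if $\inf_x|B_1(x)|>0$, because $\cH_1$ then maps $L^1$ to $L^2$. In general, any assertion that $\cR^df$ belongs to some space includes the existence of $\cL^{-d/2}f$.

Let $\cI_0$ be the identity and, for $0<\si\le1$, set $\cI_\si v=\Gamma(\si)^{-1}\int_0^\infty t^{\si-1}\cH_tv\wrt t$.

\begin{lemma}\label{l:pot}
Let $\ga\ge0$, $0\le\si\le1$ and $s=\ga+\si$. Let $g\in L^1(M)$ and $f=\cU^\ga g$.
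\begin{enumerate}
\item[(i)] $\cI_\si$ is continuous from $L^1$ to $L^1_{\rm loc}$, and $\norm{\cI_1v}{1,\infty}\le b^{-1}\norm v1$.
\item[(ii)] $u=\cL^{-s}f$ exists and equals $\cI_\si\cJ^\ga g$. Moreover, $\cU^\ga$ is injective on $L^1$.
\item[(iii)] If $u\in L^1$, then $f=\cU^sg'$, where
\[
\norm{g'}1\le C(\norm f1+\norm u1),\qquad\norm{g'}{\hu}\le C(\norm f{\hu}+\norm u1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\le\phi\in C_c^\infty(M)$ and $w=\cL^{-1}\phi$, and let $\tau$ be the maximum of $w$ on the support of $\phi$. Then $\norm{\nabla(w-\tau)_+}2^2=\int\phi\,(w-\tau)_+\wrt\mu=0$, so $w\le\tau$. Hence $\int\phi\,\cI_1|v|\wrt\mu\le\tau\norm v1$. This proves the continuity of $\cI_1$. That of $\cI_\si$ follows by splitting the integral at $t=1$.

The weak type bound is a classical truncation argument. For $0\le v\in L^1\cap L^2$ and $\tau>0$, put $w=\min(\cI_1v,\tau)$. Then
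\[
b\tau^2|\{\cI_1v>\tau\}|\le b\norm w2^2\le\norm{\nabla w}2^2=\int vw\wrt\mu\le\tau\norm v1.
\]
Monotone convergence gives the general case.

(ii) We have $(\cL+c)^{-s}f=(\cL+c)^{-\si}\cU_c^\ga\cJ^\ga g$. Since $|(\cL+c)^{-\si}v|\le\cI_\si|v|$, the operators $(\cL+c)^{-\si}\cU_c^\ga$ are equicontinuous from $L^1$ to $L^1_{\rm loc}$. They converge to $\cI_\si$ on $L^1\cap L^2$ by the spectral theorem, hence on $L^1$. If $\cU^\ga g=0$, the case $\si=0$ gives $\cJ^\ga g=0$, and so $g=0$ by \eqref{bezout}.

(iii) By (i) and density, $\cI_\si\cU^\si=\cJ^\si$ on $L^1$. By (i) and Fubini's theorem, $\cU^s$ commutes with $\cI_\si$. Thus $\cU^su=\cI_\si\cU^\si\cJ^\ga f=\cJ^sf$. By \eqref{bezout}, we may take $g'=\cA_1f+\cA_2\cJ u$.
\end{proof}

\section{Riesz transforms}\label{s:pos}

The second assertion of (i) below is the counterpart on $M$ of the result of \cite{MMV3} on scalar Riesz transforms.

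\begin{theorem}\label{t:pos}
Assume \eqref{Ad}, and let $c>0$ and $\ga\ge0$.
\begin{enumerate}
\item[(i)] $\cR_c^d$ is bounded from $\hu(M)$ to $L^1$. If $Z$ is a smooth $d$-tensor field with $Z$ and $\nabla Z$ bounded, then $f\mapsto\langle\cR_c^df,Z\rangle$ is bounded on $\hu(M)$.
\item[(ii)] If $(d/2-\ga,q)$ is admissible, then $\cR^d$ is bounded from $\fX^\ga(M)$ to $L^{1,q}$.
\end{enumerate}
\end{theorem}

For (ii) we need to control the contribution of large times.

\begin{lemma}\label{l:global}
Assume \eqref{Ad}. Let $(\si,q)$ be admissible, with $\si>0$. Let $\ga\ge0$, $s=\ga+\si$ and $0\le j\le\min(d,2s)$. Then $\nabla^j(\cI_\si\cJ^\ga-\cJ^s)$ maps $L^1$ to $L^1_{\rm loc}$, and is bounded from $L^1$ to $L^{1,q}$.
\end{lemma}

\begin{proof}
Write $\cI_\si=\cI'+\cI''$, splitting the integral at $t=1$. The operator $\cI'-\cJ^\si$ corresponds to a measure with density at most $Ct^\si\e^{-t}$ in absolute value. By convolution, the density for $\cI'\cJ^\ga-\cJ^s$ is at most $Ct^s\e^{-t}$. So $\nabla^j(\cI'\cJ^\ga-\cJ^s)$ is bounded on $L^1$, by Lemma~\ref{l:heat}~(iii).

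To handle $\cI''$, let $v\in L^1$ and set
\[
F=\int_1^\infty t^{\si-1}|\nabla^j\cH_tv|\wrt t,\qquad G=\int_1^\infty t^{\si-1}\cH_t|v|\wrt t.
\]
We have $G\le\cI_1|v|$. If $q<\infty$, then $(\si-1)q<-1$, and H\"older's inequality gives
\[
G\le\Big(\int_1^\infty t^{(\si-1)q}\cH_t|v|\wrt t\Big)^{1/q}\big(\cI_1|v|\big)^{1/q'}.
\]
The first factor is in $L^q$, and the second is in $L^{q',\infty}$ by Lemma~\ref{l:pot}~(i). Since $L^q\cdot L^{q',\infty}\subset L^{1,q}$, in all cases $\norm G{1,q}\le C\norm v1$.

By \eqref{gauss} and \eqref{harnack}, $h_T(x,y)\ge C_T^{-1}|B_1(y)|^{-1}\e^{-\rho(x,y)^2/T}$ for $T\ge2$. So Lemma~\ref{l:heat}~(ii) and \eqref{vol} show that, for a fixed large $T$ and all $x\in Q_i$,
\[
|Q_i|^{-1/2}\norm{\nabla^jh_1(\cdot,y)}{L^2(Q_i)}\le C|B_1(y)|^{-1}\e^{-\rho(x,y)^2/C}\le Ch_T(x,y).
\]
Writing $\cH_t=\cH_1\cH_{t-1}$, we deduce that
\[
|Q_i|^{-1/2}\norm F{L^2(Q_i)}\le C\int_1^\infty t^{\si-1}\cH_{t+T-1}|v|(x)\wrt t\le CG(x)\qquad\forall x\in Q_i.
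\]
Hence $F$ is locally integrable. Chebyshev's inequality on each $Q_i$ gives
\[
D_F(\tau)\le C\tau\int_M\min(1,G^2/\tau^2)\wrt\mu=2C\int_0^1D_G(\theta\tau)\wrt\theta.
\]
By Minkowski's inequality, $\norm F{1,q}\le C\norm G{1,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
(i) Put $\norm TZ=\norm T1+\norm{\langle T,Z\rangle}{\hu}$. Suppose that $S$ is a $(d-1)$-tensor field, that $\nabla S$ is adapted to $B$, and that $\norm S1\le Cr_B$. Integration by parts gives $|\int\langle\nabla S,Z\rangle\wrt\mu|\le Cr_B$, so Lemma~\ref{l:mol} yields
\begin{equation}\label{Z}
\norm{\nabla S}Z\le C.
\end{equation}
By Lemma~\ref{l:heat}, this applies to $S=t^{d/2}\nabla^{d-1}h_t(\cdot,y)$ when $t\le1$. Therefore
\begin{equation}\label{Z2}
\norm{\nabla^d\cH_tv}Z\le C\max(1,t^{-d/2})\norm v1\qquad(t>0).
\end{equation}

Since $\cR_c^d$ is continuous from $L^1$ to distributions, it is enough to show that $\norm{\cR_c^da}Z\le C$ for every atom $a$. Let $B$ be its ball and $r=r_B$. Then
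\[
\Gamma(d/2)\,\cR_c^da=\nabla S+\int_{r^2}^\infty t^{d/2-1}\e^{-ct}\nabla^d\cH_ta\wrt t,
\]
where $S=\int_0^{r^2}t^{d/2-1}\e^{-ct}\nabla^{d-1}\cH_ta\wrt t$. For $t\le1$ we have $\norm{\cH_{t/2}a}1\le Crt^{-1/2}$. This is trivial for global atoms, and for standard atoms it follows from \eqref{grad} by duality. By \eqref{Z2}, the integral over $(r^2,\infty)$ has norm at most
\[
C\int_{r^2}^1rt^{-3/2}\wrt t+C\int_1^\infty t^{d/2-1}\e^{-ct}\wrt t\le C.
\]
Next, $\norm S1\le Cr$ by Lemma~\ref{l:heat}~(iii), and $\norm{\nabla S}2\le C|B|^{-1/2}$ by \eqref{interp} and the spectral theorem. For $k\ge2$, Lemma~\ref{l:heat}~(i) gives
\[
\norm{\nabla S}{L^2((kB)^c)}\le C|B|^{-1/2}\int_0^{r^2}\e^{-k^2r^2/(Ct)}\frac{\mathrm dt}t\le C\e^{-k^2/C}|B|^{-1/2}.
\]
Thus $\nabla S$ is adapted to $B$, and \eqref{Z} completes the proof of (i).

(ii) Let $\si=d/2-\ga$. By Lemma~\ref{l:pot}~(ii), $\cR^d\cU^{d/2}g=\cR_1^dg$. So (i) settles the case $\si\le0$. If $\si>0$, the same lemma gives
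\[
\cR^d\cU^\ga g=\cR_1^dg+\nabla^d(\cI_\si\cJ^\ga-\cJ^{d/2})g,
\]
and we apply (i) and Lemma~\ref{l:global}.
\end{proof}

\section{Unboundedness of Riesz potentials and Riesz transforms}\label{s:neg}

We now show that the range in Theorem~\ref{t:pos} cannot be enlarged, even on the smaller spaces $X^\ga(M)$. On symmetric spaces, the case $q=1$ of (i) and the case $(d,\ga,q)=(1,0,1)$ of (ii) are in \cite{MMV3}.

\begin{theorem}\label{t:neg}
Suppose that $(\si,q)$ is not admissible.
\begin{enumerate}
\item[(i)] $\cL^{-\si}$ is unbounded from $H^1(M)$ to $L^{1,q}$.
\item[(ii)] If \eqref{Ad} holds and $\ga=d/2-\si\ge0$, then $\cR^d$ is unbounded from $X^\ga(M)$ to $L^{1,q}$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first says that no average of the heat kernel loses track of its starting point uniformly. It adapts the entropy method of Kaimanovich and Vershik \cite{KV,K}.

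\begin{lemma}\label{l:entropy}
There is $\eta_0>0$ with the following property. If $\nu$ is a probability measure on $[0,\infty)$ with finite mean, and $\cQ=\int\cH_t\wrt\nu(t)$, then
\[
\eta:=\sup_{\rho(z,w)\le1}\big\Vert\cQ\big(h_1(z,\cdot)-h_1(w,\cdot)\big)\big\Vert_1\ge\eta_0.
\]
\end{lemma}

\begin{proof}
In this proof only the constants denoted by $C_\nu$ depend on $\nu$. For integers $m\ge1$, set
\[
k_m=\int h_{m+t}\wrt\nu(t),\qquad E_m(x)=-\int_Mk_m(x,y)\log k_m(x,y)\wrt\mu(y).
\]
We have $s\log_+(1/s)\le s\log(1/p)+p$ for $s>0$ and $0<p\le1$. Take $s=k_m(x,y)$ and $p=\e^{-2\beta\rho(x,y)}$. By \eqref{vol} and \eqref{moment}, the positive part of $-k_m\log k_m$ has integral at most $C_\nu m$. In particular $E_1\le C_\nu$. Also
\[
\norm{k_{m+1}(x,\cdot)}2^2\le\e^{-2bm}\norm{h_1(x,\cdot)}2^2\le C\e^{-2bm}|B_1(x)|^{-1}\qquad(m\ge0).
\]
By Jensen's inequality, the negative part has integral at most $\log(1+C/|B_1(x)|)$, which grows at most linearly in $x$ by \eqref{vol}. So the integrals below converge absolutely. Jensen's inequality also gives
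\begin{equation}\label{Elow}
E_{m+1}(x)\ge-\log\norm{k_{m+1}(x,\cdot)}2^2\ge2bm-C+\log|B_1(x)|.
\end{equation}

Since $k_{m+1}(x,\cdot)=\int h_1(x,w)k_m(w,\cdot)\wrt\mu(w)$, we have
\begin{equation}\label{KL}
E_{m+1}(x)-\cH_1E_m(x)=\iint h_1(x,z)\,k_m(z,y)\log\frac{k_m(z,y)}{k_{m+1}(x,y)}\wrt\mu(y)\wrt\mu(z).
\end{equation}
Contractivity on $L^1$ and the triangle inequality show that $\norm{k_m(z,\cdot)-k_m(w,\cdot)}1\le\eta(1+\rho(z,w))$. Averaging in $w$, we get
\[
\norm{k_m(z,\cdot)-k_{m+1}(x,\cdot)}1\le C\eta(1+\rho(x,z)).
\]
By \eqref{harnack}, $k_m(z,y)\le\Lambda k_{m+1}(x,y)$ with $\Lambda=C\e^{\rho(x,z)^2/2}\ge1$. Now, if $0<s\le\Lambda s'$, then $s\log(s/s')\le(1+\log\Lambda)|s-s'|$. So \eqref{KL} is at most
\[
C\eta\int_Mh_1(x,z)(1+\rho(x,z))^3\wrt\mu(z)\le C\eta.
\]
By induction, $E_{m+1}\le C_\nu+Cm\eta$. Comparing with \eqref{Elow} as $m\to\infty$, we obtain $2b\le C\eta$.
\end{proof}

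The second lemma is an Orlicz version of \eqref{cheeger}. Set $\Phi_\tau(s)=\min(s,s^2/\tau)$.

\begin{lemma}\label{l:orlicz}
If a tensor field $T$ and $\nabla T$ are in $L^2$, then
\[
\int_M\Phi_\tau(|T|)\wrt\mu\le C\int_M\Phi_\tau(|\nabla T|)\wrt\mu\qquad\forall\tau>0.
\]
\end{lemma}

\begin{proof}
The function $\Phi_\tau(|T|)$ is in $W^{1,1}(M)$, and its gradient has length at most $2\min(1,|T|/\tau)|\nabla T|$. Considering separately $s'\le\vep s$ and $s'>\vep s$, we see that
\[
\min(1,s/\tau)\,s'\le\vep\Phi_\tau(s)+\vep^{-1}\Phi_\tau(s')\qquad(0<\vep\le1).
\]
Apply \eqref{cheeger}, and choose $\vep$ small enough to absorb the first term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Note that $\si>0$. In case (i), put $d=\ga=0$. In both cases, boundedness would imply that
\[
\norm{\nabla^d\cL^{-\si}\cJ^\ga a}{1,q}\le C\norm a{H^1}\qquad\forall a\in H^1(M)\cap L^2(M).
\]
Assume this. Let $\rho(z,w)\le1$, $B=B_1(z)$ and $a=h_1(z,\cdot)-h_1(w,\cdot)$. Then $a$ is adapted to $B$ and has integral $0$, so $\norm a{H^1}\le C$. Set $u=\cL^{-\si}\cJ^\ga a$ and $F=|\nabla^du|$. By \eqref{interp}, $\nabla^ju\in L^2$ for $j\le d$. Moreover $\norm F{1,q}\le C$ and $\norm F2^2\le C/|B|$.

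Define $\delta(\theta)=D_F(\e^{-\theta}/|B|)$ and $I(r)=1+\int_0^r\delta(\theta)\wrt\theta$. Then $\norm\delta{L^q(\BR)}\le C$, and $\delta(\theta)\le C\e^\theta$ by Chebyshev's inequality. For $r>0$ and $\tau=\e^{-r}/|B|$, applying Lemma~\ref{l:orlicz} $d$ times gives
\[
\int_M\Phi_\tau(|u|)\wrt\mu\le C\int_M\Phi_\tau(F)\wrt\mu\le C\int_\BR\min(1,\e^{r-\theta})\,\delta(\theta)\wrt\theta\le CI(r).
\]
Cutting $u$ at height $\tau$, we get $u=u_1+u_2$ with $\norm{u_1}1+\tau^{-1}\norm{u_2}2^2\le CI(r)$.

For $A,R\ge1$, take $r=\beta AR$, so that $\tau|B_{AR}(z)|\le C$. Put $\cQ_R=(1+R\cL)^{-\si}\cJ^\ga$. Then $\cQ_Ra=R^{-\si}\cU_{1/R}^\si u$, and $\cU_{1/R}^\si$ is bounded on $L^1$ and $L^2$ uniformly in $R$. Hence
\[
\norm{\cQ_Ra}{L^1(B_{AR}(z))}\le CR^{-\si}\big(\norm{u_1}1+|B_{AR}(z)|^{1/2}\norm{u_2}2\big)\le CR^{-\si}I(\beta AR).
\]
The operator $\cQ_R$ corresponds to a probability measure of mean $\si R+\ga$. So $\int\rho(z,\cdot)|\cQ_Ra|\wrt\mu\le CR$ by \eqref{moment}, and
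\begin{equation}\label{QR}
\norm{\cQ_Ra}1\le CR^{-\si}I(\beta AR)+C/A.
\end{equation}

Fix $A$ so large that the last term is less than $\eta_0/4$. If $\si>1-1/q$, then the first term tends to $0$ as $R\to\infty$, uniformly in $z$ and $w$, because $I(r)\le Cr^{1-1/q}$ for $r\ge1$. Otherwise $\si=1-1/q$ and $1<q<\infty$, and Hardy's inequality gives
\[
\int_1^\infty\big(R^{-\si}I(\beta AR)\big)^q\,\frac{\mathrm dR}R=\int_1^\infty\Big(\frac{I(\beta AR)}R\Big)^q\wrt R\le C_A.
\]
In either case there is $R_0$, independent of $z$ and $w$, such that $\norm{\cQ_Ra}1\le\eta_0/2$ for some $R\in[1,R_0]$, which may depend on $z$ and $w$.

Fix an integer $N\ge\si$, and set $\cQ=(1+R_0\cL)^{-N}\cJ^\ga$. The identity
\[
(1+R\cL)(1+R_0\cL)^{-1}=R/R_0+(1-R/R_0)(1+R_0\cL)^{-1}
\]
shows that $\cQ$ is the product of $\cQ_R$ and a contraction of $L^1$. Thus $\norm{\cQ a}1\le\eta_0/2$ whenever $\rho(z,w)\le1$, contrary to Lemma~\ref{l:entropy}.
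\end{proof}

\section{Riesz--Hardy spaces}\label{s:char}

\begin{theorem}\label{t:char}
Assume \eqref{Ad}. Then $\fX^{d/2}(M)=\HR(M)\cap\hu(M)$. Moreover:
\begin{enumerate}
\item[(i)] if $d$ is odd, then $\HR(M)=\fX^{d/2}(M)$, with equivalent norms;
\item[(ii)] if $d$ is even, then $\HR(M)=\cL^{d/2}W^{d,1}(M)$, and this space is not contained in $\hu(M)$.
\end{enumerate}
\end{theorem}

The main step is the next proposition, whose proof does not use the spectral gap. For positive injectivity radius it is due to Meda and Veronelli \cite{MVe} ($c$ large) and to \cite{MaMVV} (all $c$). Like \cite{MVe}, we follow the subharmonicity method of Stein and Weiss \cite{SW}. Here an auxiliary variable absorbs the curvature term, and the atoms are written down directly as divergences. The idea of integrating between Lipschitz graphs over the level sets of a maximal function goes back to Calder\'on \cite{Ca} and Wilson \cite{W}.

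\begin{proposition}\label{p:local}
Let $c>0$. If $g$ and $\cR_c^1g$ are in $L^1$, then $g\in\hu(M)$ and
\[
\norm g{\hu}\le C\big(\norm g1+\norm{\cR_c^1g}1\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} Put $N=n+2$, $\la=(N^2\kappa+1)^{1/2}$ and $\cD=(\cL+\la^2)^{1/2}$. Since $\cD(\cL+c)^{-1/2}$ is an automorphism of both $L^1$ and $\hu$, we may assume that $c=\la^2$. We may also take $g$ real and nonzero. Write $\norm g*=\norm g1+\norm{\nabla\cD^{-1}g}1$.

By \eqref{grad} and the density of $C_c^\infty(M)$, the heat semigroup is strongly continuous on $W^{1,1}(M)$. So $\norm{\cH_\vep g-g}*\to0$ as $\vep\downarrow0$. Also $\norm{\cH_\vep v}*\le C_\vep\norm v1$, by Lemma~\ref{l:heat}~(iii). As $\hu(M)$ is complete, it suffices to prove the estimate when $g$ is a finite sum of functions $\cH_\vep\phi$ with $\phi\in C_c^\infty(M)$.

For such $g$, the function $U(\cdot,t)=\e^{-t\cD}\cD^{-1}g$ is smooth on $M\times[0,\infty)$, and
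\[
\partial_t^2U=(\cL+\la^2)U,\qquad\partial_tU(\cdot,0)=-g.
\]
Set $\Psi=(|\nabla U|^2+|\partial_tU|^2+\la^2U^2)^{1/2}$ and $\Psi_0=\Psi(\cdot,0)$. Then $\norm{\Psi_0}1\le2\norm g*$. By subordination, \eqref{grad} and $\la^2>\kappa$, the function $\Psi$ is bounded.

\emph{Step 2: a maximal inequality.} The functions $U_1=U\cos\la\theta$ and $U_2=U\sin\la\theta$ are harmonic on the $N$-dimensional product $M\times(0,\infty)\times\BR$. Denote the covariant derivative and the (nonpositive) Laplacian of the product by $\wt\nabla$ and $\wt\Delta$. Then $\Psi^2=\sum_i|\wt\nabla U_i|^2$. With $S=(\sum_i|\wt\nabla^2U_i|^2)^{1/2}$, we have
\[
\tfrac12\wt\Delta\Psi^2\ge S^2-\kappa\Psi^2,\qquad\big|\tfrac12\wt\nabla\Psi^2\big|^2\le\tfrac{N-1}N\,S^2\Psi^2,\qquad S^2\ge\la^2\Psi^2.
\]
The first inequality comes from Bochner's formula. The second holds because the Hessians are symmetric and traceless. The third holds because $\sum_i|\wt\nabla\partial_\theta U_i|^2=\la^2\Psi^2$. For $p=1-1/N$ and $\vep>0$, it follows that
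\[
\wt\Delta(\Psi^2+\vep)^{p/2}\ge p\,(\Psi^2+\vep)^{p/2-1}S^2\Big[1-\frac\kappa{\la^2}-(2-p)\frac{N-1}N\Big]\ge0,
\]
since the bracket equals $N^{-2}-\kappa\la^{-2}$.

The function $(\Psi^2+\vep)^{p/2}$ does not depend on $\theta$, so it is bounded and subharmonic on $M\times(0,\infty)$. Since $\cH_t1=1$, Brownian motion started at $(x,t)$ reaches $M\times\{0\}$ almost surely. Its hitting distribution is the kernel of $\cP_t=\e^{-t\sqrt\cL}$. By optional stopping, and letting $\vep\downarrow0$,
\[
\Psi(\cdot,t)^p\le\cP_t(\Psi_0^p).
\]
The right hand side is positive and harmonic. By the Cheng--Yau estimate \cite{CY}, the gradient of its logarithm has length at most $C/t$ for $t\le1$. So the bounded, lower semicontinuous function
\[
\Psi^*(x)=\sup\{\Psi(y,t):0<t\le1,\ \rho(x,y)<2t\}
\]
satisfies $(\Psi^*)^p\le C\sup_t\cP_t(\Psi_0^p)$. The maximal operator of a symmetric Markov semigroup is bounded on $L^{1/p}$ \cite{St}. Hence $\norm{\Psi^*}1\le C\norm g*$.

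\emph{Step 3: the atoms.} Let $\omega$ be a strictly positive, bounded continuous function with $\norm\omega1\le\norm g*$. For $k\in\mathbb Z$, set
\[
O_k=\{\Psi^*+\omega>2^k\},\qquad\vp_k=\min\big(1,\rho(\cdot,O_k^c)\big).
\]
The functions $\vp_k$ are $1$-Lipschitz and decrease with $k$. They vanish for large $k$, and on any given compact set they equal $1$ for all sufficiently negative $k$. By the definition of $\Psi^*$,
\begin{equation}\label{above}
\Psi(x,t)\le2^k\qquad\text{if }\vp_k(x)<1\text{ and }\vp_k(x)\le t\le1.
\end{equation}
For a Lipschitz function $\vp:M\to[0,1]$, consider the locally Lipschitz vector field $Y[\vp](x)=\int_0^{\vp(x)}\nabla U(x,t)\wrt t$. The equation for $U$ gives, almost everywhere,
\begin{equation}\label{div}
\dv Y[\vp]=\langle\nabla\vp,(\nabla U)(\cdot,\vp)\rangle-(\partial_tU)(\cdot,\vp)-g+\la^2\int_0^\vp U(\cdot,t)\wrt t.
\end{equation}
Let $Y_k=Y[\vp_k]-Y[\vp_{k+1}]$. On the set $\{\vp_k=\vp_{k+1}\}$ this field vanishes, and so does its divergence almost everywhere. The complement lies in $O_k$, and there \eqref{above} applies with $k+1$ in place of $k$. Hence
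\[
|Y_k|\le2^{k+1}\vp_k,\qquad|\dv Y_k|\le C2^k\One_{O_k}.
\]

Choose a maximal disjoint family of balls $B_i$, with centres $x_i\in O_k$ and radii $r_i=\vp_k(x_i)/10$. The balls $3B_i$ cover $O_k$. On $5B_i$ we have $5r_i\le\vp_k\le15r_i$, so the balls $5B_i$ have bounded overlap by \eqref{vol}. Let $\{\chi_i\}$ be a Lipschitz partition of unity on $O_k$, with $\chi_i$ supported in $4B_i$ and $|\nabla\chi_i|\le C/r_i$. Then $\dv Y_k=\sum_i\dv(\chi_iY_k)$. The $i$th term is supported in $4B_i$, has integral $0$ and is bounded by $C2^k$. Thus $\norm{\dv Y_k}{\hu}\le C2^k|O_k|$.

The sum $\sum_kY_k=Y[1]$ is locally finite. Therefore
\[
\norm{\dv Y[1]}{\hu}\le C\sum_k2^k|O_k|\le C\norm g*.
\]
Finally, \eqref{div} with $\vp=1$ reads
\[
g=\e^{-\cD}g+\la^2\cD^{-1}\int_0^1\e^{-t\cD}g\wrt t-\dv Y[1].
\]
By subordination and Lemma~\ref{l:heat}~(iv), $\e^{-\cD}$ and $\cD^{-1}$ are bounded from $L^1$ to $\hu$. The proposition follows.
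\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
By Theorem~\ref{t:pos}, $\fX^{d/2}(M)$ embeds in $\HR(M)\cap\hu(M)$. For the converse, we first note that, for a locally integrable tensor field $T$,
\begin{equation}\label{trunc}
T\in L^{1,\infty}\ \text{ and }\ \nabla T\in L^1\quad\Longrightarrow\quad\norm T1\le C\norm{\nabla T}1.
\end{equation}
To see this, apply \eqref{cheeger} to $\min((|T|-\vep)_+,1/\vep)$ and let $\vep\downarrow0$.

Let $f\in\HR(M)$ and $u=\cL^{-d/2}f$. Let $1\le m\le d$, with $d-m$ even. Applying the differential operator $(\cL+c)^{(d-m)/2}$ to $(\cL+c)^{-d/2}f$, we see that $u_m=\cL^{-m/2}f$ exists and equals $\cL^{(d-m)/2}u$. Up to sign, $\nabla^mu_m$ is a contraction of $\nabla^du$. So $\norm{\nabla^mu_m}1\le C\norm{\cR^df}1$.

We claim that $\sum_{j\le m}\norm{\nabla^ju_m}1\le C\norm{\cR^df}1$ and $f\in\cU^{m/2}L^1$. We argue by induction on $m$. Put $\ga=\max(0,m/2-1)$ and $\si=m/2-\ga$. Then $f=\cU^\ga g$ for some $g\in L^1$, trivially if $m\le2$ and by the inductive hypothesis otherwise. By Lemma~\ref{l:pot}~(ii),
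\[
u_m=\cJ^{m/2}g+(\cI_\si\cJ^\ga-\cJ^{m/2})g.
\]
Lemmas~\ref{l:heat}~(iii) and~\ref{l:global} show that $\nabla^ju_m\in L^1_{\rm loc}\cap L^{1,\infty}$ for $j<m$. Apply \eqref{trunc} for $j=m-1,\dots,0$, and then Lemma~\ref{l:pot}~(iii). This proves the claim. For $m=d$, the same lemma gives
\begin{equation}\label{conv}
\norm f{\fX^{d/2}}\le C\big(\norm f{\hu}+\norm{\cR^df}1\big),
\end{equation}
which proves the first assertion of the theorem.

(i) If $d$ is odd, we may take $m=1$. Then $f=\cU^{1/2}g'$, with $\norm{g'}1\le C(\norm f1+\norm{\cR^df}1)$ and $\cR_1^1g'=\nabla u_1$. By Proposition~\ref{p:local},
\[
\norm f{\hu}\le C\norm{g'}{\hu}\le C(\norm f1+\norm{\cR^df}1),
\]
and (i) follows from \eqref{conv}.

(ii) The claim shows that $\HR(M)\subset\cL^{d/2}W^{d,1}(M)$. For the converse, let $v\in W^{2,1}(M)$, $\phi\in C_c^\infty(M)$ and $w=(\cL+c)^{-1}\phi$. By \eqref{grad}, $w$, $\nabla w$ and $\cL w$ are bounded. Hence $\int w\,(\cL+c)v\wrt\mu=\int\phi\,v\wrt\mu$, and so $(\cL+c)^{-1}\cL v=\cU_cv$. Iterating, we get $(\cL+c)^{-d/2}\cL^{d/2}u=\cU_c^{d/2}u$ for $u\in W^{d,1}(M)$. This tends to $u$ in $L^1_{\rm loc}$, as in the proof of Lemma~\ref{l:pot}~(ii). Thus $\cL^{d/2}u\in\HR(M)$.

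Now take local coordinates $x$ ranging over $(-1/2,1/2)^n$, and a smooth cutoff $\chi\ge0$ in this chart that equals $1$ near $0$. Let $u=\chi(x)\psi(x_1)$, where $\psi^{(d)}(s)=|s|^{-1}(\log|s|)^{-2}$. Then $u\in W^{d,1}(M)$. Up to a bounded function with compact support, $f=\cL^{d/2}u$ equals $\pm|\nabla x_1|^d\chi\,\psi^{(d)}(x_1)$.

The functions $\vartheta_l=\min(l,\chi\log(1/|x_1|))$, $l\ge1$, have a common compact support and are bounded in $BMO(\BR^n)\cap L^2(\BR^n)$. So $|\int a\vartheta_l\wrt\mu|\le C$ for all $l$ and all atoms $a$ on $M$. But $|\int f\vartheta_l\wrt\mu|\to\infty$, because $|s\log|s||^{-1}$ is not integrable near $0$. Hence $f\notin\hu(M)$.
\end{proof}

\section{Ricci bounds do not suffice for orders at least three}\label{s:ex}

For $d\le2$, the preceding theorems need only the lower Ricci bound and the spectral gap. We show that this is false for every other order.

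\begin{theorem}\label{t:ex}
There is a complete $6$-dimensional manifold $M$, with parallel Ricci tensor and spectral gap, on which $\cR^d$ is unbounded from $\fX^\ga(M)$ to $L^1$ for all $d\ge3$ and all $\ga\ge0$.
\end{theorem}

We use Gibbons--Hawking metrics with infinitely many centres \cite{AKL}. Let $P$ be a closed discrete subset of $\BR^3$ such that $V(x)=\frac12\sum_{p\in P}|x-p|^{-1}$ converges off $P$. Then there are a Ricci-flat $4$-manifold $N$ and a smooth proper map $x:N\to\BR^3$ with the following properties. The fibres over $P$ are points. Over $\BR^3\setminus P$ the map is a circle bundle, and the metric is $V|\mathrm dx|^2+V^{-1}\alpha^2$, where $\alpha$ is a connection form of period $2\pi$. This metric is complete, because $V(x)\ge(2|x-p|)^{-1}$ for any fixed $p\in P$.

For $m\ge2$, put $k=m^3$, $\Gamma_m=\{0,\frac1m,\dots,\frac{m-1}m\}^3$ and $c_m=(4^m,0,0)$. We choose
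\[
P=\bigcup_{m\ge2}\big(c_m+m^{-3}\Gamma_m\big).
\]

\begin{lemma}\label{l:GH}
There are $v_m\in C_c^\infty(N)$, harmonic on open sets $\Omega_m$, such that for large~$m$
\[
\norm{\cL^jv_m}{L^1(N)}\le\frac{C_j}k\quad(j\ge0),\qquad\norm{\nabla^3v_m}{L^1(\Omega_m)}\ge\frac{\log k}{Ck}.
\]
\end{lemma}

\begin{proof}
Put $\xi=k(x-c_m)$ and $w=k^{-2}V$. Then
\[
w(\xi)=\frac1{2k}\sum_{p\in\Gamma_m}\frac1{|\xi-p|}+w_m(\xi),
\]
where the functions $w_m$ are positive, harmonic and uniformly bounded on $|\xi|<8$. Denote by $\partial$ and $\Delta$ the Euclidean gradient and Laplacian in $\xi$. For functions $v$ of $\xi$,
\[
|\nabla v|^2=w^{-1}|\partial v|^2,\qquad\cL v=-w^{-1}\Delta v,\qquad\int_Nv\wrt\mu=\frac{2\pi}k\int_{\BR^3}vw\wrt\xi.
\]
Let $v_m=\chi(\xi)\xi_1$, where $\chi$ is a fixed cutoff equal to $1$ on $|\xi|\le3$ and supported in $|\xi|\le4$. Then $v_m$ is harmonic on $\Omega_m=\{|\xi|<3\}$. On $|\xi|\le4$ we have $w\ge1/C$ and $\int w\wrt\xi\le C$. On $3\le|\xi|\le4$, each derivative of $w$ is bounded uniformly in $m$. So each $\cL^jv_m$ is bounded uniformly in $m$, and the first estimate follows.

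On $\Omega_m$ we have $|\nabla v_m|^2=1/w$. Bochner's formula gives $2|\nabla^2v_m|^2=w^{-1}\Delta(1/w)$. Since $w$ is harmonic, this means that
\[
y:=|\nabla^2v_m|=w^{-2}|\partial w|.
\]
By Kato's inequality, $|\nabla^3v_m|\ge w^{-1/2}|\partial y|$.

Let $p\in\Gamma_m$ and $r=|\xi-p|\le1/(2m)$. Comparison with an integral gives $k^{-1}\sum_{p'\in\Gamma_m\setminus\{p\}}|\xi-p'|^{-i}\le C$ for $i=1,2$. Hence
\[
w=\frac1{2kr}+O(1),\qquad|\partial w|=\frac1{2kr^2}+O(1).
\]
So there is a fixed $\vep\in(0,1/2)$ such that $y$ is comparable to $1/(kr^2)$ whenever $1/k\le r\le\vep k^{-1/2}$. Fix a large constant $A$. If $1/k\le r\le\vep k^{-1/2}/A$, then $y$ drops by at least $1/(Ckr^2)$ along each ray from $p$ between the radii $r$ and $Ar$. Therefore
\[
\int_{r<|\xi-p|<Ar}|\partial y|\wrt\xi\ge\frac1{Ck}.
\]
For large $m$ we can choose $C^{-1}\log k$ such shells around each of the $k$ points $p$, all of them disjoint. Thus
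\[
\norm{\nabla^3v_m}{L^1(\Omega_m)}\ge\frac{2\pi}k\int_{|\xi|<3}w^{1/2}|\partial y|\wrt\xi\ge\frac{\log k}{Ck}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Let $M=N\times\mathbb H^2$, where $\mathbb H^2$ is the hyperbolic upper half plane. Its Ricci tensor is parallel, and $b\ge1/4$. Choose $\phi\in C_c^\infty(\mathbb H^2)$ equal to $(\operatorname{Im}\zeta)^{1/2}$ on a disc $\Omega$, so that $\cL\phi=\phi/4$ there. Set $u_m=v_m\otimes\phi$.

As the spaces $\fX^\ga(M)$ decrease, we may assume that $\ga=d/2+j$ for an integer $j\ge0$. Let $f_m=\cL^\ga u_m$. For an integer $l>\ga$, we have $f_m=\cU^\ga\cJ^{l-\ga}(1+\cL)^lu_m$, and $\cJ^{l-\ga}$ maps $L^1$ to $\hu$. By Lemma~\ref{l:GH}, $\norm{f_m}{\fX^\ga}\le C/k$.

On $\Omega_m\times\Omega$ we have $\cL^ju_m=4^{-j}u_m$ and $|\nabla^3u_m|\ge|\nabla^3v_m|\,\phi$. So \eqref{cheeger} and Lemma~\ref{l:GH} give
\[
\norm{\cR^df_m}1=\norm{\nabla^d\cL^ju_m}1\ge C^{-1}\norm{\nabla^3\cL^ju_m}1\ge\frac{\log k}{Ck}.
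\]
Hence $\norm{\cR^df_m}1/\norm{f_m}{\fX^\ga}\to\infty$.
\end{proof}

\end{document}
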